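\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CRT}{\mathcal{T}_{\me}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ct}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Scaling Limits of Random P\'olya Trees with Prescribed Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

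\begin{document}

\begin{abstract}
We study uniform unlabelled rooted trees in which the number of vertices of each outdegree is prescribed. They converge to the Brownian continuum random tree in the Gromov--Hausdorff--Prokhorov sense whenever the number of inner vertices diverges and a positive proportion of them have at least two children. In contrast to labelled and ordered trees, no moment condition and no bound on the maximum degree is needed. We also prove uniform sub-Gaussian tail bounds for the height. The limit theorem contains that of Panagiotou and Stufler for a fixed set of allowed outdegrees, and it extends to arbitrary degree weights and to unrooted trees.
\end{abstract}

\maketitle

\section{Introduction and main results}

The large-scale geometry of a random tree usually depends on its largest degrees. Aldous \cite{Al} showed that conditioned critical Galton--Watson trees of finite variance converge after rescaling to the Brownian continuum random tree (CRT), whereas heavy-tailed offspring laws lead to stable trees \cite{Du}. Uniform labelled or ordered trees with prescribed degrees behave similarly. They converge to the CRT under a second moment condition, by a theorem of Broutin and Marckert \cite{BM}, and large degrees produce other limits, which were described by Blanc-Renaudie \cite{BR}.

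This paper is about \emph{P\'olya trees}, the isomorphism classes of finite rooted trees. Panagiotou and Stufler \cite{PS} proved that the uniform P\'olya tree with $n$ vertices and outdegrees in a fixed set $\Omega$ converges to the CRT when rescaled by $c_\Omega n^{-1/2}$. We prescribe the entire degree sequence, and find that the dependence on large degrees disappears: the limit is Brownian however the outdegrees larger than one are chosen.

A vertex is \emph{inner} if it has a child. A \emph{degree sequence} is a non-zero, finitely supported vector $\bn=(n_d)_{d\ge1}$ of nonnegative integers, and we write
\[
m=|\bn|=\sum_{d\ge1}n_d,\qquad b(\bn)=\sum_{d\ge2}n_d .
\]
We call $\bn$ \emph{$\delta$-branching} if $b(\bn)\ge\delta m$. Let $\mA_\bn$ be uniform among the P\'olya trees having $n_d$ vertices of outdegree $d$ for every $d\ge1$. It has $m$ inner vertices and $1+\sum_d(d-1)n_d$ leaves. Let $\mu_\bn$ be the uniform measure on its inner vertices.

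\begin{theorem}\label{te:main}
There is a function $\gamma>0$ on the probability distributions $p$ on $\N=\{1,2,\dots\}$ with $p_1<1$ such that the following holds for every $\delta>0$. Along any sequence of $\delta$-branching degree sequences with $m\to\infty$,
\[
\big(\mA_\bn,\ \gamma(\bn/m)\,m^{-1/2}d_{\mA_\bn},\ \mu_\bn\big)\longrightarrow(\CRT,d_{\CRT},\mu_\me)
\]
in distribution in the pointed Gromov--Hausdorff--Prokhorov sense. The function $\gamma$ is $\ell^1$-continuous, and it is bounded away from $0$ and $\infty$ on $\{p_1\le1-\delta\}$.
\end{theorem}

The function $\gamma$ is given in \eqref{eq:gamma}. The vectors $\bn/m$ need not converge or be tight, and the number of leaves is unrestricted. For example, take $m-1$ vertices of outdegree two and one of outdegree $\Delta$. In the labelled model the latter vertex changes the limit once $\Delta$ is of order $\sqrt m$. In the unlabelled model it changes neither the limit nor the scaling constant, for any $\Delta$. Some restriction on $n_1$ is unavoidable, since $b(\bn)=1$ gives a subdivided star. We do not claim that ours is the weakest possible.

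Aldous' conjecture that P\'olya trees converge to the CRT was proved by Marckert and Miermont \cite{MM} in the binary case, and by Haas and Miermont \cite{HM} for unrestricted trees and for outdegrees in $\{0,\dots,d\}$ or $\{0,d\}$. After \cite{PS}, Gittenberger, Jin and Wallner \cite{GJW} refined the underlying decomposition. Stufler treated degree-weighted P\'olya trees under an analyticity assumption on their generating series \cite{St1}, as well as unrooted trees with degrees in a fixed set \cite{St2,St3}. In these works the model is fixed and the degrees have exponential tails. We are not aware of an earlier scaling limit for unlabelled trees with a general prescribed degree sequence.

Theorem~\ref{te:main} implies the limit theorem of \cite{PS}, as we show in Section~\ref{sec:proofs}. By conditioning on the degree sequence it also covers sets $\Omega_n$ that vary with $n$, with a scaling factor that depends on the degree sequence. For instance, it suffices that $1\notin\Omega_n$ and $\max\Omega_n=o(n)$.

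Our second result bounds the height $\He$.

\begin{theorem}\label{te:height}
For every $\delta>0$ there are $C,c>0$ such that all $\delta$-branching $\bn$ satisfy
\[
\P(\He(\mA_\bn)\ge x)\le C\exp(-cx^2/m),\qquad x\ge0.
\]
\end{theorem}

This is an unlabelled counterpart of a bound of Addario-Berry and Donderwinkel \cite{AD}, which enters the proof. Together with Theorem~\ref{te:main} it gives $\E[\He(\mA_\bn)^r]\sim\gamma(\bn/m)^{-r}m^{r/2}\,\E[\He(\CRT)^r]$ for all $r\ge1$. No such bound holds for the width, which is at least the maximum outdegree.

We give two consequences. The first needs no regularity of the weights. It shows in particular that heavy-tailed weights do not produce stable trees in the unlabelled setting.

\begin{corollary}\label{co:weights}
Let $(\omega_d)_{d\ge0}$ be nonnegative numbers with $\omega_0>0$ and $\omega_k>0$ for some $k\ge2$. Draw a P\'olya tree $\mA_n^\omega$ with $n\ge2$ vertices with probability proportional to $\prod_v\omega_{\mathrm{outdeg}(v)}$, for those $n$ for which this is possible. Let $\bn$ be its degree sequence and $m=|\bn|$.
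\begin{enumerate}[(i)]
\item There are $C,c>0$ such that $\P(\He(\mA_n^\omega)\ge x)\le C\exp(-cx^2/n)$ for all $n$ and $x\ge0$.
\item Along any sequence of $n$ for which $m\to\infty$ in probability, $\mA_n^\omega$ rescaled by $\gamma(\bn/m)m^{-1/2}$ converges to the CRT as in Theorem~\ref{te:main}.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{co:free}
Let $\mU_\bn$ be uniform among the unlabelled unrooted trees with $n_d$ vertices of degree $d+1$ for every $d\ge1$. Let $\mA_\bn^+$ be obtained from $\mA_\bn$ by attaching a new leaf to the root and forgetting the root. Under the assumptions of Theorem~\ref{te:main}, the total variation distance between $\mU_\bn$ and $\mA_\bn^+$ tends to zero. Hence $\mU_\bn$ has the same unpointed scaling limit as $\mA_\bn$.
\end{corollary}

\subsection*{Methods}
We take from \cite{PS} the idea of studying the subtree fixed by a random automorphism, to which the rest of the tree is attached in small pieces. Here this is done after deleting the leaves, and we call the fixed subtree the core. Its degrees turn out to have exponential tails uniformly in $\bn$, so large outdegrees are filled up with leaves or other repeated branches. A related condensation in random multisets was found by Panagiotou and Ramzews \cite{PR}.

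The transfer from a Boltzmann sampler used in \cite{PS} is not available, because a given degree sequence can have exponentially small probability. We replace it by injections and switchings at fixed $\bn$. To show that the scale is deterministic, we derive approximate balance equations by an exchangeable pair argument in the style of Chatterjee \cite{Ch}, and use relative entropy to see that their limit has only one solution. Corollary~\ref{co:free} follows the idea in \cite{St3} of comparing rooted and unrooted trees through the number of fixed points.

\subsection*{Outline}
Section~\ref{sec:plane} states the results on plane trees that we use. Section~\ref{sec:comb} constructs the core, and Section~\ref{sec:polya} contains the estimates for it. The results above are proved in Section~\ref{sec:proofs}.

\section{Plane trees with given degrees}\label{sec:plane}

\subsection{Gromov--Hausdorff--Prokhorov convergence}
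Consider two pointed compact metric spaces with probability measures. A correspondence is a relation $R$ between them that relates the roots and projects onto both spaces. Its distortion is the supremum of $|d(x,x')-d(y,y')|$ over $(x,y),(x',y')\in R$. The Gromov--Hausdorff--Prokhorov distance is the infimum of the $\eps$ for which some correspondence has distortion at most $2\eps$ and mass at least $1-\eps$ under some coupling of the measures; see \cite[Sec.~6]{Mi}.

\subsection{The continuum random tree}
Let $\me$ be the normalized Brownian excursion. The CRT $\CRT$ is the metric quotient of $[0,1]$ for the pseudo-distance $\me_x+\me_y-2\min_{[x,y]}\me$. Its root is the image of $0$, and $\mu_\me$ is the image of Lebesgue measure.

\subsection{Convergence and tail bounds}
Let $T$ be uniform among the plane trees with $M_k$ vertices of outdegree $k$ for each $k\ge0$. Put $L=\sum_kM_k$, and let $H_0,\dots,H_{L-1}$ be the depths of the vertices in depth-first order, interpolated linearly.

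\begin{theorem}[{\cite[Thm.~3]{BM}}]\label{te:bm}
Suppose that $L\to\infty$, that $(M_k/L)_k$ converges to a distribution with mean $1$ and variance $\sigma^2\in(0,\infty)$, that $\sum_kk^2M_k/L\to1+\sigma^2$, and that the maximum outdegree is $o(\sqrt L)$. Then $(\frac{\sigma}{2\sqrt L}H_{x(L-1)})_{0\le x\le1}$ converges in distribution to $\me$ in the uniform norm.
\end{theorem}

\begin{theorem}[{\cite[Thm.~6]{AD}}]\label{te:ad}
For all $x>0$ we have $\P(\He(T)\ge x)\le5\exp(-2^{-12}(L-M_1)x^2/L^2)$.
\end{theorem}

The latter is stated in \cite{AD} for labelled trees with given degrees. Ordering the children uniformly at random and erasing the labels gives $T$.

\section{Combinatorial preliminaries}\label{sec:comb}

\subsection{Coloured trees}
Suppose we are given a set of colours, each with a \emph{capacity} in $\N\cup\{\infty\}$. A \emph{coloured tree} is a rooted tree with coloured vertices, up to colour-preserving isomorphism, in which no vertex has more children than the capacity of its colour. The \emph{content} $\ct t$ of a coloured tree $t$ is the vector counting its vertices of each colour, and $|t|$ is its number of vertices. We write $\be_d$ for the unit vectors.

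Unless stated otherwise, the colours are the positive integers and $d$ has capacity $d$. Colouring each inner vertex by its outdegree and deleting the leaves is a bijection from P\'olya trees with degree sequence $\bn$ to coloured trees of content $\bn$. Let $a(\bn)\ge1$ be their number. We set $a(\bs)=0$ if $\bs$ is zero or has a negative entry.

\subsection{Decorated trees}
A \emph{decoration} is a possibly empty list $F=((j_1,t_1),\dots,(j_h,t_h))$ of integers $j_i\ge2$ and coloured trees $t_i$. Put
\[
r(F)=\sum_ij_i,\qquad\ct F=\sum_ij_i\ct{t_i},\qquad|F|=\sum_ij_i|t_i|,\qquad w(F)=\frac1{h!\,j_1\cdots j_h}.
\]
The number of decorations of a given content is bounded in terms of $|F|$. A \emph{type} is a triple $\theta=(d,k,F)$ of a colour, an integer $k\ge0$ and a decoration, such that $k+r(F)$ is at most the capacity of $d$. Its content is $\ct\theta=\be_d+\ct F$ and its weight is $w_\theta=w(F)/k!$. In sums over $\theta$, the letter $k$ denotes the second entry of $\theta$.

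A \emph{decorated tree} $D$ is a plane tree in which each vertex $v$ has a type $(d_v,k_v,F_v)$, where $k_v$ is its number of children. Its content $\ct D$ is the sum of the contents of these types, and its weight $w(D)$ is the product of their weights. It \emph{realizes} the coloured tree obtained by attaching $j$ copies of $t$ to $v$ for each entry $(j,t)$ of $F_v$ and forgetting the order. One may think of the entries as the non-trivial cycles of an automorphism on the branches at a fixed vertex. The next lemma is a form of P\'olya's cycle decomposition.

\begin{lemma}\label{le:one}
For any colours and capacities, the decorated trees realizing a given coloured tree have total weight $1$.
\end{lemma}

\begin{proof}
Suppose that $t$ occurs $g_t$ times as a branch at the root. By induction on the size, the total weight is the coefficient of $\prod_tz_t^{g_t}$ in
\begin{equation}\label{eq:cyc}
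\sum_{k\ge0}\frac1{k!}\Big(\sum_tz_t\Big)^k\ \sum_{h\ge0}\frac1{h!}\Big(\sum_{j\ge2}\sum_t\frac{z_t^j}j\Big)^h=\prod_t\frac1{1-z_t}.\qedhere
\end{equation}
\end{proof}

Draw a decorated tree $D$ of content $\bn$ with probability $w(D)/a(\bn)$. It realizes a uniform coloured tree, so we may construct $\mA_\bn$ from it. The underlying plane tree is the \emph{core} $\cT_\bn$, and sums over $v$ run over its vertices. Let $L$ be their number. Among them, let $N_\theta$ count those of type $\theta$, let $M_k$ count those with $k$ children in the core, and let $Z$ count those with $k_v=0$ and $F_v=\emptyset$. Note that
\begin{equation}\label{eq:total}
\sum_v(k_v+|F_v|)=m-1 .
\end{equation}

\subsection{An exchange identity}
By the cycle lemma \cite[Sec.~6.1]{Pi}, a list of $L$ types with $\sum(k-1)=-1$ has exactly one cyclic shift that is the depth-first list of a decorated tree, and its $L$ shifts are distinct. Hence every vector $N=(N_\theta)$ with $\sum_\theta N_\theta\ct\theta=\bn$ and $\sum_\theta N_\theta(k-1)=-1$ has probability
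\[
P(N)=\frac{(L-1)!}{a(\bn)}\prod_\theta\frac{w_\theta^{N_\theta}}{N_\theta!}.
\]
Given $N$, the depth-first list is a cyclic shift of a uniform arrangement of the types, and the core is a uniform plane tree with degree counts $(M_k)$.

For a list $\alpha$ of types, let $w^\alpha$ be the product of their weights. Let $(N)_\alpha$ be the number of lists of distinct vertices having these types, a product of falling factorials. Suppose that two non-empty lists $\alpha,\beta$ have the same total content and the same sum of $k-1$. Replacing $\alpha$ by $\beta$ is a bijection $N\mapsto N'$ from the possible vectors with $(N)_\alpha>0$ to those with $(N')_\beta>0$, and the formula for $P$ gives
\begin{equation}\label{eq:exchange}
\frac{P(N)\,(N)_\alpha}{(L-1)!\,w^\alpha}=\frac{P(N')\,(N')_\beta}{(L'-1)!\,w^\beta}.
\end{equation}

\section{Random P\'olya trees}\label{sec:polya}

Throughout this section $\bn$ is $\delta$-branching. Constants $C,c>0$ and $0<\rho<1$ depend only on $\delta$ and on any subscripts they carry, and may change from line to line. Vectors $\bs$ have nonnegative integer entries, and vectors are compared entrywise.

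\subsection{Enumerative properties}

\begin{lemma}\label{le:grow}
For every degree sequence $\bn'$, every $\bs$ and every $h\ge1$,
\[
a(\bn'-\bs)\le2^{-\lfloor b(\bs)/2\rfloor}a(\bn'),\qquad
\sum_{t_1,\dots,t_h}a\Big(\bn'-\sum_i\ct{t_i}\Big)\le\binom{|\bn'|}ha(\bn').
\]
\end{lemma}

\begin{proof}
Adding a new root of a given colour is injective, so $a$ is monotone on degree sequences. Two vertices of colours $d,d'\ge2$ can be added to $t$ in two ways. We make the first the new root, and either insert the second between it and $t$, or attach the second and $t$ to it as separate branches. These are injections with disjoint images, which proves the first bound.

The second sum counts lists $(t_0,\dots,t_h)$ of total content $\bn'$. For $i\ge1$ attach $t_i$ to a childless vertex of $t_{i-1}$ and mark its root. The marks lie on one ancestral line, so the resulting tree with $h$ marks determines the list.
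\end{proof}

The next lemma turns growth of $a$ into a bound on the decorations. Repeated branches are unlikely because all copies but one could be used more profitably elsewhere.

\begin{lemma}\label{le:key}
Let $\phi$ be one of the functions $b(\cdot)$ and $|\cdot|$. Suppose that $C_0>0$ and $0<\rho_0<1$ satisfy $a(\bn'-\bs)\le C_0\rho_0^{\phi(\bs)}a(\bn')$ for all $\bs$ and all $\bn/2\le\bn'\le\bn$. Then for $0<\eps,\eta\le1$, the probability that some set $S$ of at most $\eps m$ core vertices has $\sum_{v\in S}\phi(\ct{F_v})\ge\eta m$ is at most
\[
C_0\,\rho_0^{\eta m/2}\exp(5\eps^{1/3}m).
\]
\end{lemma}

\begin{proof}
We bound the total weight of the pairs $(D,S)$ in question. Remove the decorations at $S$ and concatenate them in depth-first order into a list $(j_i,t_i)_{i\le h}$. What remains is a decorated tree of content $\bn-\sum_ij_i\ct{t_i}$. In it, $S$ can be chosen in at most $(e/\eps)^{\eps m}\le\exp(2\eps^{1/3}m)$ ways. Summing $\prod_{v\in S}1/h_v!$ over the ways to cut the list into pieces of lengths $h_v$ gives $|S|^h/h!$. So the weight is at most
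\[
\exp(2\eps^{1/3}m)\sum_{h\ge1}\frac{(\eps m)^h}{h!}\sum_{(j_i,t_i)_{i\le h}}a\Big(\bn-\sum_ij_i\ct{t_i}\Big),
\]
where the lists satisfy $\sum_ij_i\ct{t_i}\le\bn$ and $\sum_ij_i\phi(\ct{t_i})\ge\eta m$.

Since $j_i\ge2$, we have $\bn':=\bn-\sum_i\ct{t_i}\ge\bn/2$, and $\bs:=\sum_i(j_i-1)\ct{t_i}$ has $\phi(\bs)\ge\eta m/2$. There are at most $\binom mh$ choices of $(j_i)$, as their sum is at most $m$. By the hypothesis and Lemma~\ref{le:grow}, the inner sum is at most $C_0\rho_0^{\eta m/2}\binom mh^2a(\bn)$. Finally,
\[
\sum_h\frac{(\eps m)^h}{h!}\binom mh^2\le\sum_h\Big(\frac{(\eps^{1/3}m)^h}{h!}\Big)^3\le\exp(3\eps^{1/3}m).\qedhere
\]
\end{proof}

\begin{lemma}\label{le:Z}
There is $\eps_0=\eps_0(\delta)>0$ such that $\P(Z\le\eps_0m)\le Ce^{-cm}$.
\end{lemma}

\begin{proof}
Let $B$ count the core vertices of colour at least two. Only these can have a non-empty decoration. If $B\le\beta m$ with $\beta\le\delta/2$, then their decorations contain at least $\delta m/2$ vertices of colour at least two. By Lemma~\ref{le:grow}, Lemma~\ref{le:key} applies with $\phi=b$, $C_0=2$ and $\rho_0=2^{-1/2}$. Hence we can fix $\beta=\beta(\delta)>0$ with $\P(B\le\beta m)\le Ce^{-cm}$.

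Put $K=\lceil16/\beta\rceil$. Consider two moves at a core vertex $v$.
\begin{enumerate}[(a)]
\item If $F_v\ne\emptyset$ and $k_v+|F_v|\le K$, remove $F_v$. Give $v$ a new last branch in the core, namely a path of undecorated vertices with content $\ct{F_v}$, its colours in increasing order.
\item If $d_v\ge2$, and both $v$ and its child have types of the form $(\cdot,1,\emptyset)$, move the subtree at the grandchild of $v$ so that it becomes the second branch of $v$.
\end{enumerate}
Both moves respect the capacities and the content, increase $Z$ by one, and multiply the weight by at least $1/(K+1)$. Given the outcome and the new vertex counted by $Z$, there are at most $C$ ways to undo the move.

Suppose that $B>\beta m$ and $Z\le\beta m/16$, and let $R$ count the vertices with $F_v\ne\emptyset$. If $R\ge\beta m/8$, then by \eqref{eq:total} at least $\beta m/16$ moves (a) are available. Suppose instead that $R<\beta m/8$. The core has at most $R+Z$ childless vertices, hence at most $R+Z$ with several children. So at most $2(R+Z)\le3\beta m/8$ vertices are not of the form $(\cdot,1,\emptyset)$, and at least $\beta m/4$ moves (b) are available. Double counting gives
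\[
m\,\P(Z=z,\ B>\beta m)\le C(z+1)\,\P(Z=z+1),\qquad z\le\beta m/16.
\]
For $\eps_0$ small and $z+1\le2\eps_0m$ we get $\P(Z=z)\le\frac12\P(Z=z+1)+Ce^{-cm}$. Iterating yields $\P(Z=z)\le2^{1-\eps_0m}+2Ce^{-cm}$ for $z\le\eps_0m$, and we sum over $z$.
\end{proof}

\begin{lemma}\label{le:ratio}
For all $\bs$,
\[
\frac{a(\bn-\bs)}{a(\bn)}\le C\rho^{|\bs|}\qquad\text{and}\qquad\frac{a(\bn-\bs)}{a(\bn)}\le C_{|\bs|}\prod_d(n_d/m)^{s_d}.
\]
\end{lemma}

\begin{proof}
By monotonicity of $a$ we may assume that $m$ is large, for the second bound in terms of $|\bs|$. Insert a vertex of type $(d,1,\emptyset)$ directly above a marked core vertex. This is a weight-preserving bijection from marked decorated trees of content $\bn-\be_d$ to decorated trees of content $\bn$ with a marked vertex of that type. Therefore, with $0/0=0$,
\[
\frac{a(\bn-\be_d)}{a(\bn)}=\E\Big[\frac{N_{(d,1,\emptyset)}}{L-1}\Big].
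\]
We have $N_{(d,1,\emptyset)}\le\min(n_d,L-1,L-Z)$ and $Z\le L\le m$. By Lemma~\ref{le:Z}, the ratio is at most $1-\eps_0/4$ and at most $Cn_d/m$.

For the first claim, remove the $s_1$ units of colour $1$ one at a time. The intermediate vectors are $\delta$-branching and have size at least $\delta m$, so each step gives a factor $1-\eps_0/4$. Lemma~\ref{le:grow} handles the other colours. For the second claim, remove all units one at a time. The intermediate vectors are $\delta/2$-branching and have size at least $m/2$.
\end{proof}

\subsection{Deviation inequalities}

\begin{lemma}\label{le:dev}
\begin{enumerate}[(i)]
\item For $s\ge1$ we have $\sum_{t:|t|\ge s}a(\bn-2\ct t)\le Cm\rho^sa(\bn)$. The probability that some decoration contains a tree with at least $s$ vertices is at most $Cm^2\rho^s$.
\item Let $J$ be a set of colours. The expected number of $v$ such that $|F_v|\le K$ and $F_v$ uses a colour from $J$ is at most $C_Km\sum_{d\in J}(n_d/m)^2$.
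\item For all $k$ we have $\E[M_k]\le Cme^{-ck}$.
\item For every $\eta>0$ there is $\eps=\eps(\delta,\eta)>0$ such that for large $m$, with probability at least $1-\eta$, every set $S$ of at most $\eps m$ core vertices satisfies $\sum_{v\in S}(1+|F_v|+k_v^2)\le\eta m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\bn'$ with $\bn/2\le\bn'\le\bn$ is $\delta/2$-branching, so Lemma~\ref{le:ratio} applies to it.

(i) We have $a(\bn-2\ct t)\le C\rho^{|t|}a(\bn-\ct t)$, and Lemma~\ref{le:grow} with $h=1$ gives the first claim. If a decoration contains $t$, then the realized tree has two copies of $t$ as branches at one vertex. Deleting them and marking that vertex gives the second claim.

(ii) Deleting a decoration shows that the expected number of $v$ with $F_v=F$ is at most $m\,a(\bn-\ct F)/a(\bn)$. If $F$ uses $d$, then $\ct F\ge2\be_d$. Apply the second bound of Lemma~\ref{le:ratio} and sum over the contents, using $\sum_dn_d/m=1$.

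(iii) For $k\ge2$ apply \eqref{eq:exchange} to $\alpha=((d,k,F),(d',0,\emptyset))$ and $\beta=((d,k-1,F),(d',1,\emptyset))$. Summing over $d,d',F$ and $N$ gives $k\,\E[M_kZ]\le m\,\E[M_{k-1}]$. By Lemma~\ref{le:Z},
\[
\E[M_k]\le\frac{\E[M_{k-1}]}{\eps_0k}+Cme^{-cm}.
\]
Iterate this for $k\ge2/\eps_0$, and use that $M_k=0$ for $k\ge m$.

(iv) By (iii) and Markov's inequality, for a large $K$ the vertices with $k_v>K$ contribute at most $\eta m/3$ to $\sum_vk_v^2$ with probability at least $1-\eta/2$. Choose $\eps$ so that $(1+K^2)\eps\le\eta/3$, and so that Lemma~\ref{le:key} with $\phi=|\cdot|$ and $\eta/3$ gives an exponentially small bound.
\end{proof}

For a set $J$ of colours put $x(J,k,F)=m^{-1}\sum_{d\in J}N_{(d,k,F)}$.

\begin{lemma}\label{le:balance}
Define
\begin{align*}
\Delta_1&=x(J,k,F)\,(L/m)^{|F|}-w(F)\,x(J,k,\emptyset)\prod_dx(\{d\},1,\emptyset)^{\ct F_d}&&\text{if }k+r(F)\le\min J,\\
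\Delta_2&=(k+1)\,x(J,k+1,\emptyset)\,x(\N,0,\emptyset)-x(J,k,\emptyset)\,x(\N,1,\emptyset)&&\text{if }k+1\le\min J.
\end{align*}
Then $\E[\Delta_1^2]\le C_{|F|}/m$ and $\E[\Delta_2^2]\le C_k/m$.
\end{lemma}

\begin{proof}
For $d\in J$ let $\alpha$ consist of $(d,k,F)$. Let $\beta$ consist of $(d,k,\emptyset)$ and, for each colour $d'$, of $\ct F_{d'}$ copies of $(d',1,\emptyset)$. Then \eqref{eq:exchange} reads
\[
P(N)\,N_{(d,k,F)}\,L(L+1)\cdots(L+|F|-1)=w(F)\,P(N')\,(N')_\beta.
\]
The function $\Delta_1$ is bounded, and $\Delta_1(N')=\Delta_1(N)+O(1/m)$. Multiply the identity by $m^{-|F|-1}\Delta_1(N)$ and sum over $d\in J$ and $N$. Replacing rising and falling factorials by powers costs $O(1/m)$ in total. Writing $f$ and $g$ for the two terms of $\Delta_1=f-g$, we obtain $\E[f\Delta_1]=\E[g\Delta_1]+O(1/m)$, as claimed.

For $\Delta_2$ argue in the same way with $\alpha=((d,k+1,\emptyset),(d',0,\emptyset))$ and $\beta=((d,k,\emptyset),(d',1,\emptyset))$, summing over $d\in J$ and $d'\in\N$.
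\end{proof}

\subsection{A law of large numbers for the core}
We first describe the possible limits of $\bn/m$. A \emph{palette} $\fp$ is a set $I\subset\N\cup\{0\}$ of colours with capacities $d_i\in\N\cup\{\infty\}$ and frequencies $\pi_i>0$ that sum to one. If $0\in I$ we require $d_0=\infty$; this colour will stand for all rare large degrees together. The \emph{types of $\fp$} are the types $(i,k,F)$ in which $F$ does not use the colour $0$.

A sequence of degree sequences \emph{converges to $\fp$} if there are sets $J_i\subset\N$, $i\in I$, varying along the sequence, with the following properties.
\begin{itemize}
\item Any two of them are eventually disjoint, and $\sum_{d\in J_i}n_d/m\to\pi_i$.
\item For $i\ge1$, the set $J_i$ has a single element, which tends to $d_i$.
\item If $0\in I$, then $\min J_0\to\infty$ and $\max_{d\in J_0}n_d/m\to0$.
\end{itemize}

Every sequence has a convergent subsequence. Indeed, rank the colours by decreasing $n_d$. Pass to a subsequence along which, for each $i\ge1$, the colour of rank $i$ tends to some $d_i\le\infty$ and its frequency to some $\pi_i$. Put $\pi_0=1-\sum_{i\ge1}\pi_i$. Let $K\to\infty$ so slowly that the first $K$ colours have total frequency $1-\pi_0+o(1)$. Every later colour has frequency at most $1/K$, so we may take for $J_0$ the later colours that exceed $\sqrt K$. Finally discard the indices with $\pi_i=0$.

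An \emph{equilibrium} of $\fp$ is a family indexed by its types of the form
\begin{equation}\label{eq:gibbs}
\nu_\theta=\lambda\,w_\theta\,\by^{\ct\theta}u^{k-1},\qquad\lambda,u,y_i\in(0,\infty),
\end{equation}
where $\by^\bs=\prod_iy_i^{s_i}$, such that
\begin{equation}\label{eq:constraints}
\sum_\theta\nu_\theta=\sum_\theta k\nu_\theta=\lambda,\qquad\sum_\theta\ct\theta_i\,\nu_\theta=\pi_i\quad(i\in I).
\end{equation}

\begin{lemma}\label{le:unique}
A palette has at most one equilibrium.
\end{lemma}

\begin{proof}
Let $\nu$ be an equilibrium and $\bar\nu=\nu/\lambda$. We first show that $y_i/\pi_i$ is bounded away from $0$ and $\infty$. One bound is $\lambda y_i=\nu_{(i,1,\emptyset)}\le\pi_i$.

For the other, note that $q:=\sum_iy_i<1$, since $\bar\nu$ is a probability distribution that also charges the types $(i,0,\emptyset)$. A branching process with independent $\bar\nu$-distributed types produces a given finite decorated tree $D$ with probability $w(D)\by^{\ct D}/u$. By Lemma~\ref{le:one}, the sum of $\by^{\ct t}$ over the coloured trees avoiding the colour $0$ is thus at most $u$. Summing over such trees and their decorations, we get
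\[
G:=\sum_Fw(F)\by^{\ct F}=\exp\Big(\sum_{j\ge2}\sum_t\frac{\by^{j\ct t}}j\Big)\le\exp\Big(\frac{uq}{1-q}\Big)
\]
and
\[
\sum_F\ct F_i\,w(F)\by^{\ct F}=G\sum_{j\ge2}\sum_t\ct t_i\,\by^{j\ct t}\le Gy_i\sum_t\by^{\ct t}\sum_{j\ge2}|t|\,q^{(j-1)|t|-1}\le G'y_i,
\]
where $G'=Gu\sup_{s\ge1}sq^{s-1}/(1-q)<\infty$. Hence \eqref{eq:constraints} gives $\pi_i\le\lambda u^{-1}e^u(G+qG')y_i$.

Let $\nu'$ be another equilibrium. Then $\ell_i=\log(y_i/y_i')$ is bounded, and
\[
\log(\bar\nu_\theta/\bar\nu'_\theta)=\sum_i\ct\theta_i\,\ell_i+(k-1)\log(u/u').
\]
By \eqref{eq:constraints} this function is absolutely summable against both $\nu$ and $\nu'$, and both sums equal $\sum_i\pi_i\ell_i$. The first sum is $\lambda$ times the relative entropy of $\bar\nu$ with respect to $\bar\nu'$. The second is $-\lambda'$ times the relative entropy of $\bar\nu'$ with respect to $\bar\nu$. So both vanish and $\bar\nu=\bar\nu'$. Then \eqref{eq:constraints} gives $\lambda=\lambda'$.
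\end{proof}

Let $X\ge Z$ count the core vertices with $k_v+r(F_v)<d_v$.

\begin{proposition}\label{pr:lln}
Suppose that $\bn$ converges to $\fp$ and $m\to\infty$. Then $\fp$ has an equilibrium $\nu$, and in probability
\[
\frac Lm\to\lambda,\qquad\frac{M_j}m\to\sum_{\theta:\,k=j}\nu_\theta,\qquad\frac1m\sum_vk_v^2\to\sum_\theta k^2\nu_\theta<\infty,\qquad\frac Xm\to\chi
\]
for all $j\ge0$ and some constant $\chi>0$.
\end{proposition}

\begin{proof}
Let $\theta=(i,k,F)$ be a type of $\fp$. Far enough along the sequence, replacing each colour $i'$ in $F$ by the element of $J_{i'}$ gives a decoration $\tilde F$, and $k+r(F)\le\min J_i$. We say that the vertices of types $(d,k,\tilde F)$ with $d\in J_i$ \emph{belong to} $\theta$, and put $x_\theta=x(J_i,k,\tilde F)$.

We claim that finitely many types account for almost all vertices. Fix $K$ and a finite set $I'\subset I$, and let $\tau=\sum_{i\notin I'}\pi_i$. By \eqref{eq:total}, at most $m/K$ vertices have $k_v+|F_v|>K$. At most $(\tau+o(1))m$ vertices have a colour outside $\bigcup_{i\in I'}J_i$. By Lemma~\ref{le:dev}(ii), the expected number of $v$ such that $|F_v|\le K$ and $F_v$ uses a colour outside $\bigcup_{i\in I'\setminus\{0\}}J_i$ is at most $C_K(\tau+o(1))m$. Here we used that $\sum_{d\in J_0}(n_d/m)^2\to0$. Eventually, all remaining vertices belong to one of finitely many types of $\fp$.

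Choose first $K$ and then $I'$ large, and apply Lemma~\ref{le:dev}(iv). We find for each $\eta>0$ a finite set of types of $\fp$ with the following property. Eventually, with probability at least $1-2\eta$, the vertices belonging to none of them contribute at most $\eta m$ to $\sum_v(1+|F_v|+k_v^2)$.

The family $(x_\theta)$ lies in a compact product space. Let $\nu$ be a possibly random limit in distribution along a subsequence. By the previous paragraph, the following quantities converge jointly with $(x_\theta)$ to the corresponding sums over $\nu$: the four quantities in the statement, $x(\N,0,\emptyset)$, $x(\N,1,\emptyset)$, $m^{-1}\sum_vk_v$, and the frequency of the colours from $J_i$ in the realized tree. In particular, $\nu$ almost surely satisfies \eqref{eq:constraints} with $\lambda:=\sum_\theta\nu_\theta$. Lemma~\ref{le:dev}(iii) gives $\sum_\theta k^2\nu_\theta<\infty$, and Lemma~\ref{le:Z} gives $z:=\sum_i\nu_{(i,0,\emptyset)}\ge\eps_0$.

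Put $y_i=\nu_{(i,1,\emptyset)}/\lambda$ and $u=\lambda\sum_iy_i/z$. Lemma~\ref{le:balance} with $J=J_i$ shows that almost surely, for all types of $\fp$,
\[
\nu_{(i,k,F)}=w(F)\by^{\ct F}\nu_{(i,k,\emptyset)},\qquad\nu_{(i,k,\emptyset)}=\frac{u^k}{k!}\,\nu_{(i,0,\emptyset)}.
\]
As $\sum_\theta k\nu_\theta=\lambda>0$, we have $u>0$. Thus $\nu_{(i,0,\emptyset)}=\lambda y_i/u$, and $\nu$ has the form \eqref{eq:gibbs}. Also $y_i>0$ because $\pi_i>0$. So $\nu$ is almost surely an equilibrium. By Lemma~\ref{le:unique} it is deterministic and independent of the subsequence. Finally, $\chi\ge z>0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Let $\fp$ be a limit of $\delta$-branching degree sequences. Multiplying these by large integers, we see from Proposition~\ref{pr:lln} that $\fp$ has an equilibrium $\nu$. Under $\nu/\lambda$, the variable $k$ has mean one and finite variance $\sigma^2$. This variance is positive, since $k=0$ has positive mass. Define
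\begin{equation}\label{eq:gamma}
\gamma(\fp)=\frac{\sigma}{2\sqrt\lambda}=\frac1{2\lambda}\Big(\sum_\theta k(k-1)\nu_\theta\Big)^{1/2}\in(0,\infty).
\end{equation}
A distribution $p$ on $\N$ with $p_1<1$ is a palette, with $I$ its support, $\pi_i=p_i$ and $d_i=i$. It is the limit of $\lfloor\ell p\rfloor$ as $\ell\to\infty$. This defines $\gamma(p)$.

By Proposition~\ref{pr:lln}, the statistic $\Gamma_\bn=(m\sum_vk_v(k_v-1))^{1/2}/(2L)$ tends to $\gamma(\fp)$ in probability if $\bn$ converges to $\fp$ and $m\to\infty$. Now let $\delta$-branching $\bn$ converge to $\fp$. Choose integers $\ell$ growing so fast along the sequence that $\Gamma_{\ell\bn}-\gamma(\bn/m)\to0$ in probability. Since $\ell\bn$ also converges to $\fp$, we get
\begin{equation}\label{eq:cont}
\gamma(\bn/m)\to\gamma(\fp).
\end{equation}
Every sequence has a convergent subsequence, so $\gamma(\bn/m)$ is bounded away from $0$ and $\infty$ over all $\delta$-branching $\bn$. By \eqref{eq:cont}, each $p$ can be approximated in $\ell^1$ by vectors $\bn/m$ with $\gamma(\bn/m)$ arbitrarily close to $\gamma(p)$. This extends the bounds to all of $\{p_1\le1-\delta\}$, and a second application of \eqref{eq:cont} gives $\ell^1$-continuity.

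For the convergence we may pass to a subsequence and assume that $\bn$ converges to some $\fp$. Lemma~\ref{le:dev}(iv), applied to singletons, shows that $\max_vk_v/\sqrt m$ and $\max_v|F_v|/m$ tend to zero in probability. Together with Proposition~\ref{pr:lln}, this verifies the hypotheses of Theorem~\ref{te:bm} for the core in probability. Given $N$, the core is uniform with its degree counts. We apply the theorem conditionally, along subsequences on which the hypotheses hold almost surely. With $\kappa=\gamma(\bn/m)m^{-1/2}$, and $H_i$ the depth of the $i$th core vertex $v_i$ in depth-first order, we obtain
\begin{equation}\label{eq:H}
(\kappa H_{x(L-1)})_{0\le x\le1}\to\me
\end{equation}
in distribution.

The \emph{block} of a core vertex $v$ consists of $v$, the trees attached through $F_v$, and the leaves of $\mA_\bn$ whose parent is among these vertices. It contains $1+|F_v|$ inner vertices. By Lemma~\ref{le:dev}(i), with probability tending to one all blocks have height $O(\log m)$.

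Let $W_i=m^{-1}\sum_{l<i}(1+|F_{v_l}|)$. We claim that $\max_i|W_i-i/L|\to0$ in probability. Given $N$, consider first a uniform arrangement of the types. The $i$th partial sum then has mean $i/L$ and variance at most
\[
m^{-2}\sum_v(1+|F_v|)^2\le m^{-1}\max_v(1+|F_v|).
\]
Chebyshev's inequality and monotonicity in $i$ give the claim for this arrangement. A cyclic shift at most doubles the maximal deviation, so the claim follows.

For $x\in[0,1)$ define $i(x)$ by $W_{i(x)}\le x<W_{i(x)+1}$, and put $i(1)=L-1$. By the claim and \eqref{eq:H}, the process $\kappa H_{i(\cdot)}$ converges to $\me$. By Skorokhod's theorem we may assume that it does so uniformly almost surely. Relate the image of $x$ in $\CRT$ to all vertices in the block of $v_{i(x)}$. A uniform $x$ and a uniform inner vertex of that block form a coupling of $\mu_\me$ and $\mu_\bn$ carried by this correspondence. For $i\le j$, the distance between $v_i$ and $v_j$ differs from $H_i+H_j-2\min_{i\le l\le j}H_l$ by at most $2$. As $i(\cdot)$ is monotone and onto, the distortion is at most
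\[
4\sup_x|\kappa H_{i(x)}-\me_x|+O(\kappa\log m)
\]
with probability tending to one. This tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:height}]
We have $\He(\mA_\bn)\le m$, so we may assume that $\max(4,\sqrt m)\le x\le m$. If $\He(\mA_\bn)\ge x$, then $\He(\cT_\bn)\ge x/2$ or some decoration contains a tree with at least $x/2-1$ vertices. When $Z>\eps_0m$ we have $(L-M_1)/L^2\ge\eps_0/m$. Theorem~\ref{te:ad}, Lemma~\ref{le:Z} and Lemma~\ref{le:dev}(i) therefore bound the probability by
\[
5\exp(-2^{-14}\eps_0x^2/m)+Ce^{-cm}+Cm^2\rho^{x/2-1}.
\]
Since $m^2\le x^4$ and $x^2/m\le x\le m$, each term is at most $C\exp(-cx^2/m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:weights}]
We show that there are $\delta,C,c>0$, depending only on $\omega$, such that for all $n$ and $m$,
\begin{equation}\label{eq:unary}
\P(|\bn|=m,\ b(\bn)<\delta m)\le Ce^{-cm}.
\end{equation}
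Given its degree sequence, $\mA_n^\omega$ is uniform, and its height is at most $|\bn|\le n$. So \eqref{eq:unary} and Theorems~\ref{te:main} and~\ref{te:height} imply both claims.

We may assume that $\omega_1>0$, $m\ge8$ and $\delta\le1/4$. Fix $\bn$ with $|\bn|=m$ and $b=b(\bn)<\delta m$, and put $\bn'=\bn-(n_1-1)\be_1$. Suppressing all vertices of outdegree one in a P\'olya tree with degree sequence $\bn$ leaves one of at most $a(\bn')$ trees, as we see by adding a unary root. If $b\ge1$, the original tree is recovered from two pieces of data at each of the $b$ branching vertices. These are the length of the unary chain above it, and the integer partition formed by the lengths of the unary chains leading from it to leaves. With $s=\sqrt\delta$ and the bound $\prod_{i\ge1}(1-e^{-si})^{-1}\le e^{\pi^2/(6s)}$, we get
\[
a(\bn)\le a(\bn')\,e^{sm}\prod_{i\ge1}(1-e^{-si})^{-2b}\le a(\bn')\,e^{5\sqrt\delta m}.
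\]
The resulting inequality is trivial if $b=0$.

Fix $0<\eta\le1/(8k)$ with $\omega_k\omega_0^{k-1}\omega_1^{-k}\ge2e\eta$. Put $\ell=\lfloor\eta m\rfloor$ and $\bn^*=\bn+\ell\be_k-k\ell\be_1$. Trees with degree sequences $\bn$ and $\bn^*$ have the same number of vertices, and their weights differ by the factor $(\omega_k\omega_0^{k-1}\omega_1^{-k})^\ell$. Placing the vertices of $\bn^*-\bn'$ in any order on a path above the root of a coloured tree gives
\[
a(\bn^*)\ge\binom{n_1-1-(k-1)\ell}{\ell}a(\bn')\ge(2\eta)^{-\ell}a(\bn').
\]
For $\delta\le(\eta/10)^2$, the probability of $\bn$ is thus at most $e^{1-\eta m/2}$ times that of $\bn^*$. For fixed $m$ the map $\bn\mapsto\bn^*$ is injective, and \eqref{eq:unary} follows by summation.
\end{proof}

To recover the limit theorem of \cite{PS}, let $\omega$ be the indicator function of $\Omega$. We use two facts from \cite[Secs.~4--5]{PS}. The critical Boltzmann tree has $n$ vertices with probability $\Theta(n^{-3/2})$. It is built from an initial segment of an i.i.d.\ sequence of pieces, each a vertex with a forest, whose sizes have exponential moments.

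Let $q_d$ be the expected number of vertices of outdegree $d$ in a piece, divided by the expected size of a piece. Then $\sum_{d\ge0}q_d=1$, and $q_d>0$ for $d\in\Omega$. Cram\'er's bound and a union bound over the number of pieces show that $n_d/n\to q_d$ in probability given the size $n$, for every $d\ge0$. So $m/n\to1-q_0$, and $\bn/m$ tends to $p=(q_d/(1-q_0))_{d\ge1}$ in $\ell^1$. By continuity of $\gamma$, Corollary~\ref{co:weights}(ii) gives the result of \cite{PS} with $c_\Omega=\gamma(p)/\sqrt{1-q_0}$.

\begin{proof}[Proof of Corollary~\ref{co:free}]
We may assume that $\bn$ converges to a palette. Given an unrooted tree $U$, colour its vertices of degree $d+1\ge2$ by $d$ and delete its leaves. Let $G$ be the automorphism group of the result. Let $O(U)$ be the number of $G$-orbits of vertices that were adjacent to a leaf. Exactly $O(U)\ge1$ values of $\mA_\bn$ give $\mA_\bn^+=U$. Writing $O=O(\mA_\bn^+)$, the law of $\mU_\bn$ therefore has density $O^{-1}/\E[O^{-1}]$ with respect to that of $\mA_\bn^+$. It suffices to show that $m/O\to1/\chi$ in $L^1$.

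In the rooted coloured tree, let $O'$ be the number of orbits of vertices having fewer children than their colour. Then $O'=\E[X\mid\mA_\bn]$. Indeed, by \eqref{eq:cyc}, if $t$ occurs $g\ge1$ times as a branch at the root, the expected number of core branches realizing $t$ is $[z^g]\,z/(1-z)=1$. Hence both sides satisfy the same recursion over the distinct branches. Proposition~\ref{pr:lln} gives $O'/m\to\chi$ in $L^1$. By the conditional Markov inequality and Lemma~\ref{le:Z},
\[
\P(O'\le\eps_0m/2)\le2\,\P(X\le\eps_0m)\le Ce^{-cm}.
\]

We next define $S$ such that $|O-O'|\le2S+1$. The term $1$ accounts for the new leaf at the root $o$. If $G$ fixes $o$, put $S=0$. If $G$ fixes no vertex, then the tree consists of two isomorphic halves joined by an edge, and we put $S=m/2$. At most $m\,a(\bn/2)$ rooted trees are of this kind, where $a(\bn/2)=0$ unless $\bn/2$ is integral.

Otherwise, let $v$ be the vertex fixed by $G$ that is closest to $o$. Let $t$ be the branch at $v$ containing $o$, and put $S=|t|$. There are at least two copies of $t$ at $v$. Outside these copies, $G$ and the stabilizer of $o$ have the same orbits. Inside them, each group has at most $2|t|$ orbits. The rooted tree is determined by $t$, the position of $o$ in $t$, and the coloured tree rooted at $v$ that remains after deleting two copies of $t$. So at most $m\,a(\bn-2\ct t)$ rooted trees give rise to $t$.

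Lemmas~\ref{le:ratio} and~\ref{le:dev}(i) now yield $\P(S\ge s)\le Cm^2\rho^s$. Thus $O/m\to\chi$ in probability and $\P(O\le\eps_0m/4)\le Ce^{-cm}$. As $m/O\le m$, the required $L^1$ convergence follows.
\end{proof}

\end{document}
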